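\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Uniqueness and stability of thin vortex rings]{A short proof of the uniqueness and stability of thin vortex rings for the 3D Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Lai, Qin, Zhan and Zou proved that thin steady vortex rings with prescribed circulation and speed, and with vorticity function $s_+^p$, $p\ge2$, are unique up to translation and orbitally stable. We give short proofs of both results, valid for all $p>1$, and of the general stability criterion behind the second one. Uniqueness follows from one Lipschitz estimate with respect to the ratio of the core size to the ring radius. It requires no approximate solutions, free boundary estimates or local Pohozaev identities. For stability, we obtain the compactness of maximizing sequences by closing the gaps in their supports.
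\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} 3D Euler equation; Vortex rings; Uniqueness; Orbital stability; Rearrangements.}

\section{Introduction and main results}

Consider the Euler equations for an ideal fluid filling $\R^3$,
\[
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla\mathsf p,\qquad \nabla\cdot\mathbf v=0 .
\]
All flows in this paper are axi-symmetric and have no swirl. We write $x_1$ for the distance to the axis and $x_2$ for the height. The half plane $\Pi=\{x=(x_1,x_2)\mid x_1>0\}$ carries the measure $d\nu=x_1dx$, and $\|\cdot\|_s$ is the norm of $L^s=L^s(\Pi,\nu)$. Functions on $\Pi$ are identified with axi-symmetric functions on $\R^3$. The vorticity has the form $x_1\zeta\,\mathbf e_\theta$, and the equations become
\begin{equation}\label{euler}
\partial_t\zeta+\frac1{x_1}\nabla^\perp\cG\zeta\cdot\nabla\zeta=0,\qquad \cG\zeta(x)=\int_\Pi G(x,y)\zeta(y)\,d\nu(y),
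\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and
\begin{equation}\label{green}
G(x,y)=\frac{x_1y_1}{4\pi}\int_{-\pi}^{\pi}\frac{\cos\theta}{D}\,d\theta,\qquad D^2=|x-y|^2+2x_1y_1(1-\cos\theta).
\end{equation}
A \emph{translation} always means a translation in $x_2$.

\subsection{Steady vortex rings}
A steady vortex ring with speed $\cW$ is a solution of the form $\zeta(x_1,x_2-\cW t)$. One obtains such a solution when $\zeta$ is a function of $\cG\zeta-\frac{\cW}{2}x_1^2$. Fraenkel \cite{Fra} constructed rings of small cross-section by perturbing planar vortices. Variational constructions go back to Fraenkel and Berger \cite{FB} and to Friedman and Turkington \cite{FT}.

Fix $\kappa>0$, $W>0$ and $p>1$, and put $L=\ln\frac1\ep$ for small $\ep>0$. We study the rings with circulation $\kappa$ and speed $WL$ that solve
\begin{equation}\label{ring}
\zeta=\ep^{-2}u_+^p,\qquad u=\cG\zeta-\frac{WL}{2}x_1^2-\mu,\qquad \int_\Pi\zeta\,d\nu=\kappa
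\end{equation}
for some $\mu\in\R$. Rings of this type were found by de Valeriola and Van Schaftingen \cite{VS} and by Cao, Wan, Wang and Zhan \cite{CWWZ}.

The first uniqueness theorems concerned rings of patch type: Hill's vortex \cite{AF}, the rings close to it \cite{AF88}, and thin patches \cite{CQYZZ}. For \eqref{ring} with $p\geq 2$, uniqueness of thin rings was proved by Cao, Lai, Qin, Zhan and Zou \cite{CLQZZ}.

\subsection{Stability of steady rings}
Following Kelvin and Arnold, Benjamin \cite{Ben} proposed to characterize rings as maximizers of conserved quantities among rearrangements; see also \cite{BB}. For planar vortex pairs, Burton, Nussenzveig Lopes and Lopes Filho \cite{BNL} turned this principle into a stability theorem by concentration-compactness. Such arguments give the stability of a whole set of maximizers, as in the recent work of Abe and Woo \cite{AW} on rings. To reach a single ring one also needs uniqueness. This was done by Choi \cite{Choi} for Hill's vortex, in \cite{CQYZZ} for thin patches, and in \cite{CLQZZ} for \eqref{ring}.

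\subsection{Main results and ideas of proof}
We give new proofs of the three main theorems of \cite{CLQZZ}, which are Theorems 1.2, 1.6 and 1.8 of its arXiv version. The statements below are slightly more general, but the results are due to those authors.

\subsubsection{The general stability criterion}
For $\zeta\ge0$ and $\cW>0$ let
\[
E(\zeta)=\frac12\int_\Pi\zeta\,\cG\zeta\,d\nu,\qquad P(\zeta)=\frac12\int_\Pi x_1^2\zeta\,d\nu,\qquad \cE_\cW=E-\cW P,
\]
with $\cE_\cW(\zeta)=-\infty$ if $P(\zeta)=\infty$. For $0\le\zeta_0\in L^1\cap L^2$, let $\mathcal R(\zeta_0)$ be the set of rearrangements of $\zeta_0$ with respect to $\nu$. By a theorem of Douglas \cite{Dou} (see also \cite{BB}), its weak closure in $L^2$ is
\[
\cK(\zeta_0)=\Big\{\zeta\ge0\ \Big|\ \int_\Pi(\zeta-\alpha)_+d\nu\le\int_\Pi(\zeta_0-\alpha)_+d\nu\ \text{ for all }\alpha>0\Big\}.
\]
Letting $\alpha\to0$, integrating against $\alpha^{s-2}d\alpha$, or taking $\alpha=\|\zeta_0\|_\infty$, we see that
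\begin{equation}\label{norms}
\|\zeta\|_s\le\|\zeta_0\|_s\qquad\text{for }\zeta\in\cK(\zeta_0),\ 1\le s\le\infty .
\end{equation}

Call $\omega_0\ge0$ \emph{admissible} if $(1+x_1)\omega_0\in L^\infty$ and $(1+x_1^2)\omega_0\in L^1$. We use the same solutions of the Cauchy problem as \cite{CLQZZ}.

\begin{proposition}[{\cite[Lemma 3.4]{Choi}}]\label{cauchy}
An admissible $\omega_0$ generates a unique global weak solution $\omega(t)\ge0$ of \eqref{euler}. This solution conserves $E$, $P$, the norms $\|\cdot\|_s$, and the integrals $\int_{\{a<\omega(t)<b\}}\omega(t)\,d\nu$ for $0<a<b<\infty$. In particular $\omega(t)\in\mathcal R(\omega_0)$.
\end{proposition}

We say that a set $\Sigma$ is \emph{stable} if for each $\eta>0$ there is $\eta'>0$ such that, for admissible $\omega_0$,
\[
\inf_{\zeta\in\Sigma}\big\{\|\omega_0-\zeta\|_1+\|\omega_0-\zeta\|_2+|P(\omega_0)-P(\zeta)|\big\}\le\eta'
\]
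implies
\begin{equation}\label{dist}
\inf_{\zeta\in\Sigma}\big\{\|\omega(t)-\zeta\|_1+\|\omega(t)-\zeta\|_2+P(|\omega(t)-\zeta|)\big\}\le\eta\qquad\text{for all }t\geq0 .
\end{equation}

\begin{theorem}\label{thmG}
Let $0\le\zeta_0\in L^1\cap L^2$ and $\cW>0$. The set $\Sigma$ of maximizers of $\cE_\cW$ over $\cK(\zeta_0)$ is not empty. If $\Sigma\subset\mathcal R(\zeta_0)$, then $\Sigma$ is stable.
\end{theorem}

\begin{remark}
In \cite{CLQZZ} it is assumed that $\zeta_0\in L^q$ with $q>2$ and that its support has finite volume. The last term in \eqref{dist} is controlled there only when $P$ is constant on $\Sigma$.
\end{remark}

As in \cite{BNL,CLQZZ}, we first discard vorticity that does not increase $\cE_\cW$. What remains lies in finitely many slabs of bounded total thickness. Pushing these slabs together increases the energy by a definite amount, unless almost all the impulse was already in one place. This observation replaces concentration-compactness and Steiner symmetrization.

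\subsubsection{Uniqueness of thin rings}
Let $A>1$. A solution of \eqref{ring} is called an \emph{$A$-thin ring} if its core $\Omega=\{\zeta>0\}$ satisfies
\[
\operatorname{diam}\Omega\le A\ep,\qquad \Omega\subset\{A^{-1}\le x_1\le A\}.
\]

\begin{theorem}\label{thmU}
Let $\kappa,W>0$ and $p,A>1$. There is $\ep_0>0$ such that for $0<\ep<\ep_0$ any two $A$-thin rings are translates of each other.
\end{theorem}

\begin{remark}
The families in \cite[Proposition 1.4 and Theorem 1.6]{CLQZZ} solve \eqref{ring} with $p\ge2$, and their cores have diameter $O(\ep)$ and shrink to a point of $\Pi$. They are therefore $A$-thin for some $A$ and all small $\ep$.
\end{remark}

The difficulty is that the limiting planar problem is translation invariant, so it does not determine the radius $r$ of the ring. In \cite{CLQZZ} this is overcome by two successive approximations, accurate to order $\ep^2L$, followed by local Pohozaev identities.

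We instead scale each ring by its own radius. This leaves one parameter $\delta\sim\ep$, and the speed enters only through
\[
\beta=\delta\Big(\frac{WLr}{\kappa}-\frac1{4\pi}\ln\frac1\delta\Big).
\]
When $\beta$ is treated as an unknown, the problem is non-degenerate and Lipschitz in $\delta$ up to $\delta=0$. Hence $\beta$ is a Lipschitz function of $\delta$ vanishing at $0$. For two rings this gives $L|r_1-r_2|\le C|r_1-r_2|$, and so $r_1=r_2$. No expansion of the solution is needed. Accordingly, we do not recover the finer asymptotic formulas that \cite{CLQZZ} obtains along the way.

Taking the thinness as the parameter and the speed as an unknown is the point of view of Fraenkel \cite{Fra}. Meyer and Seis \cite{MS} obtain locally unique thin vortex sheets from the implicit function theorem. The closest uniqueness argument we know is that of Abe, Jeong, Qin and Zhan \cite{AJQZ} for planar dipoles, where a moment condition replaces the local Pohozaev analysis. There the prescribed impulse fixes the position of the core. Here the position has to be recovered from the speed.

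\subsubsection{Stability of thin rings}

\begin{theorem}\label{thmS}
Let $\kappa,W>0$ and $p,A>1$. There is $\ep_0>0$ such that, if $0<\ep<\ep_0$ and $\zeta_\ep$ is an $A$-thin ring, then the set of translates of $\zeta_\ep$ is stable.
\end{theorem}

As in \cite[Proposition 1.1 and Theorem 4.3]{CLQZZ}, the perturbed data are non-negative. We show that the maximizers of the penalized energy of \cite{CWWZ}, taken on all of $\Pi$, are thin rings. This also reproves that thin rings exist. Theorem \ref{thmU} and \eqref{norms} then identify the maximizers over $\cK(\zeta_\ep)$, with no separate study of the rearrangement problem.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorems \ref{thmG}, \ref{thmU} and \ref{thmS}. Appendix \ref{app} proves two known facts about the limiting problem. Apart from textbook material, we rely only on Proposition \ref{cauchy}, Douglas' theorem, the classical expansion \eqref{local} of $G$, and the Gidas--Ni--Nirenberg theorem in a disc.

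\section{The general stability criterion}\label{sec2}

We first record some properties of the kernel. Integration by parts in \eqref{green} gives the familiar formula
\[
G(x,y)=\frac{x_1^2y_1^2}{4\pi}\int_{-\pi}^\pi\frac{\sin^2\theta}{D^3}\,d\theta .
\]
Thus $G$ decreases with $|x_2-y_2|$, and
\begin{equation}\label{twosided}
\frac{x_1^2y_1^2}{4\,[(x_1+y_1)^2+(x_2-y_2)^2]^{3/2}}\le G(x,y)\le\frac{x_1^2y_1^2}{4|x-y|^3}.
\end{equation}
The number $D$ is the distance between two points of $\R^3$ whose azimuths differ by $\theta$, and $D\ge y_1|\sin\theta|$. Hence, for $\zeta\ge0$,
\[
\cG\zeta\le x_1^2\,\Phi_\zeta,\qquad\text{where}\quad \Phi_\zeta(X)=\frac1{4\pi}\int_{\R^3}\frac{\zeta(Y)}{|X-Y|}\,dY\le C(\|\zeta\|_1+\|\zeta\|_2).
\]
In particular, if $0\le\xi\le\zeta\in L^1\cap L^2$ and $P(\zeta)<\infty$, then
\begin{equation}\label{cut}
0\le E(\zeta)-E(\xi)\le\int_\Pi(\zeta-\xi)\,\cG\zeta\,d\nu\le\int_\Pi(\zeta-\xi)\,x_1^2\,\Phi_\zeta\,d\nu .
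\end{equation}

Next, \eqref{green} reads $G=\frac{\sqrt{x_1y_1}}{2\pi}F(t^2)$ with $t=|x-y|/\sqrt{x_1y_1}$ and $F$ smooth on $(0,\infty)$. As $s\to0$ one has $F(s)=\ln\frac8{\sqrt s}-2+O(s\ln\frac1s)$ and $F'(s)=-\frac1{2s}+O(\ln\frac1s)$; see \cite[Lemma 2.1]{GS}. Therefore
\begin{equation}\label{local}
G(x,y)=\frac{\sqrt{x_1y_1}}{2\pi}\Big(\ln\frac1t+f(t)\Big),\qquad f\in C^1([0,\infty)).
\end{equation}
Use \eqref{local} when $|x-y|\le x_1/2$. Otherwise $y_1\le3|x-y|$, and \eqref{twosided} gives $G\le Cx_1$. We obtain
\begin{equation}\label{log}
G(x,y)=\frac{x_1}{2\pi}\Big(\ln_+\frac{x_1}{|x-y|}+O(1)\Big)\qquad\text{uniformly on }\Pi\times\Pi .
\end{equation}
So $G$ is square integrable on bounded sets. It follows that $E$, like $P$, is continuous along weakly convergent sequences in $L^2$ that are supported in a fixed bounded set.

\subsection{Compactness of maximizing sequences}

\begin{lemma}\label{slabs}
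Given $M,\cW>0$, there is $R>0$ with the following property. If $\zeta\ge0$, $\|\zeta\|_1+\|\zeta\|_2\le M$ and $P(\zeta)<\infty$, then there is a finite union of intervals $I$ with $|I|\le R$ such that $\xi=\zeta1_{(0,R)\times I}$ satisfies
\[
\cE_\cW(\xi)\ge\cE_\cW(\zeta)+\frac\cW2P(\zeta-\xi).
\]
\end{lemma}

\begin{proof}
By \eqref{cut} it suffices to arrange that $H=\{\Phi_\zeta>\cW/4\}$ lies in $(0,R)\times I$. We regard $H$ as a subset of $\R^3$. Splitting the integral at the distances $1/T$ and $T$, where $T\ge1$, we get
\[
\Phi_\zeta(X)\le CMT^{-1/2}+T\int_{|Y-X|<T}\zeta\,dY .
\]
Fix $T$ so that the first term is at most $\cW/8$. Then each ball of radius $T$ centered in $H$ carries mass at least $\cW/(8T)$. A disjoint family of such balls has at most $N=16\pi MT/\cW$ members. Taking a maximal family, we cover $H$ by at most $N$ balls of radius $2T$.

The projection of $H$ to any line is thus covered by finitely many intervals of total length at most $R=4NT$. Projecting to the axis gives $I$. Since $H$ is invariant under rotations, projecting to a horizontal line gives $2x_1\le R$ on $H$.
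\end{proof}

The next statement includes a penalty term, which is needed in Section \ref{sec4}.

\begin{proposition}\label{compact}
Let $0\le\zeta_0\in L^1\cap L^2$, $\lambda\ge0$ and $1<s\le2$. Put $J(\zeta)=\cE_\cW(\zeta)-\lambda\|\zeta\|_s^s$ and $S=\sup_{\cK(\zeta_0)}J$. Suppose that the functions $\zeta_n\ge0$ are bounded in $L^1\cap L^2$ and satisfy
\[
\liminf_{n\to\infty} J(\zeta_n)\ge S,\qquad \limsup_{n\to\infty}\int_\Pi(\zeta_n-\alpha)_+d\nu\le\int_\Pi(\zeta_0-\alpha)_+d\nu\quad(\alpha>0).
\]
Then, after translations and along a subsequence, $\zeta_n\rightharpoonup\zeta$ in $L^2$ and $P(\zeta_n)\to P(\zeta)$, where $\zeta$ maximizes $J$ over $\cK(\zeta_0)$. In particular, by \eqref{norms}, a maximizer exists.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Since $S\ge J(0)=0$, we may assume $P(\zeta_n)<\infty$. The functionals $\int(\,\cdot-\alpha)_+d\nu$ and $\|\cdot\|_s^s$ are weakly lower semicontinuous. Together with the weak continuity of $E$ and $P$, this gives the following fact.
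\begin{itemize}
\item[$(*)$] Let $\chi_n$ be a rearrangement of a function between $0$ and $\zeta_n$, and let all $\chi_n$ be supported in one bounded set. Then $\chi_n\rightharpoonup\chi\in\cK(\zeta_0)$ and $\limsup J(\chi_n)\le J(\chi)\le S$.
\end{itemize}

\emph{Step 1. Closing the gaps.} Let $R$, $I_n$ and $\xi_n$ be given by Lemma \ref{slabs} for $\zeta_n$. The map
\[
\tau_n(x)=\big(x_1,\ |I_n\cap(-\infty,x_2)|\big)
\]
stacks the slabs that form $(0,R)\times I_n$ inside $[0,R]^2$. It carries $\xi_n$ to a rearrangement $\tilde\xi_n$ with the same impulse, and
\[
E(\tilde\xi_n)-E(\xi_n)=\frac12\iint\big[G(\tau_nx,\tau_ny)-G(x,y)\big]\xi_n(x)\xi_n(y)\,d\nu(x)\,d\nu(y).
\]
The bracket is non-negative, because $\tau_n$ does not increase vertical distances. If $|x_2-y_2|>4R$, then by \eqref{twosided} it is at least $c\,x_1^2y_1^2$, where $4c=(3R)^{-3}-(4R)^{-3}$. Put
\[
e_n=\inf_{z\in\R}P\big(\xi_n1_{\{|x_2-z|>4R\}}\big)\le P(\xi_n).
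\]
Integrating first in $y$, we find $E(\tilde\xi_n)-E(\xi_n)\ge2c\,e_nP(\xi_n)\ge2c\,e_n^2$. Hence
\[
J(\tilde\xi_n)\ge J(\zeta_n)+\frac\cW2P(\zeta_n-\xi_n)+2c\,e_n^2 .
\]
By $(*)$ applied to $\tilde\xi_n$, we conclude that $S<\infty$, $P(\zeta_n-\xi_n)\to0$ and $e_n\to0$.

\emph{Step 2. Passing to the limit.} By Step 1, after translations the functions $\chi_n=\xi_n1_{\{|x_2|\le4R\}}$ satisfy $P(\zeta_n-\chi_n)\to0$. Then $\liminf J(\chi_n)\ge S$ by \eqref{cut}. By $(*)$, $\chi_n$ converges weakly to a maximizer $\zeta$, and $P(\chi_n)\to P(\zeta)$. Finally, $\zeta_n-\chi_n$ is bounded in $L^2$ and tends to $0$ in $L^1_{\rm loc}(\Pi)$, so it tends to $0$ weakly in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmG}}
Proposition \ref{compact} with $\lambda=0$ shows that $\Sigma\ne\emptyset$. By Lemma \ref{slabs} and \eqref{norms}, there is $R$ such that every element of $\Sigma$ vanishes for $x_1>R$.

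Suppose that $\Sigma\subset\mathcal R(\zeta_0)$ is not stable. Then there are solutions $\omega_n$, maximizers $\zeta^n\in\Sigma$ and times $t_n$ such that
\[
\|\omega_n(0)-\zeta^n\|_1+\|\omega_n(0)-\zeta^n\|_2+|P(\omega_n(0))-P(\zeta^n)|\to0,
\]
while the distance in \eqref{dist} from $\zeta_n=\omega_n(t_n)$ to $\Sigma$ stays above some $\eta>0$. By \eqref{cut},
\[
E(\omega_n(0))\ge E(\min\{\omega_n(0),\zeta^n\})\ge E(\zeta^n)-CR^2\|\omega_n(0)-\zeta^n\|_1 .
\]
The conservation laws now show that $\zeta_n$ satisfies the hypotheses of Proposition \ref{compact}. As $\Sigma$ is invariant under translations, we may assume that $\zeta_n\rightharpoonup\zeta\in\Sigma$ and $P(\zeta_n)\to P(\zeta)$.

Since $\zeta^n,\zeta\in\mathcal R(\zeta_0)$, we have $\|\zeta_n\|_s=\|\omega_n(0)\|_s\to\|\zeta\|_s$ for $s=1,2$. Thus $\zeta_n\to\zeta$ strongly in $L^2$, and almost everywhere along a subsequence. Moreover $\int(1+x_1^2)\zeta_n\,d\nu\to\int(1+x_1^2)\zeta\,d\nu$. Scheff\'e's lemma gives $\int(1+x_1^2)|\zeta_n-\zeta|\,d\nu\to0$, a contradiction. \qed

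\section{Uniqueness of thin rings}\label{sec3}

From now on $\ep$ is small. Constants depend only on $\kappa$, $W$, $p$ and, where it appears, $A$.

\subsection{Rough estimates}
The function
\[
\ell(x,y)=\ln\Big(1+\frac{\min\{|x-y|,1\}}{\ep}\Big)
\]
is a metric, being a concave non-decreasing function of $|x-y|$ that vanishes only at $0$. Given $\zeta\ge0$, we write
\[
m=\int_\Pi\zeta\,d\nu,\qquad d(x)=\int_\Pi\ell(x,y)\zeta(y)\,d\nu(y).
\]
Then $0\le d\le 2mL$, and the triangle inequality gives
\begin{equation}\label{triangle}
|d(x)-d(x')|\le m\,\ell(x,x')\le d(x)+d(x').
\end{equation}
The next two lemmas will be used again in Section \ref{sec4}.

\begin{lemma}\label{potential}
If $m\le\kappa$ and $0\le\zeta\le M\ep^{-2}$ with $M\ge2$, then
\[
\cG\zeta(x)=\frac{x_1}{2\pi}\Big(mL-d(x)+O\big(\ln M+|\ln x_1|\big)\Big)\qquad\text{for all }x\in\Pi .
\]
\end{lemma}

\begin{proof}
Let $t=|x-y|$. By \eqref{log}, $G=\frac{x_1}{2\pi}\big(\ln_+\frac1t+O(1+|\ln x_1|)\big)$. With $k^2=M(1+x_1)$ we have
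\[
0\le\ln_+\frac1t-\big(L-\ell(x,y)\big)=\ln\Big(1+\frac{\ep}{\min\{t,1\}}\Big)\le\ln(2k)+\ln_+\frac{\ep}{kt}.
\]
The integral of the last term against $\zeta\,d\nu$ is at most $M\ep^{-2}(1+x_1)\cdot\frac\pi2(\ep/k)^2=\frac\pi2$.
\end{proof}

\begin{lemma}\label{sup}
Let $\zeta$ be bounded, vanish for $x_1>A$, and have $m\le\kappa$. Suppose that
\[
\ep^2\zeta=\min\{u_+^p,\Lambda\},\qquad u=\cG\zeta-\frac{WL}2x_1^2-\mu,
\]
for some $\mu\in\R$ and $\Lambda\in[1,\infty]$. Then $u\le C$ on $\Pi$, with $C$ independent of $\ep$, $\mu$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $M=2+\ep^2\|\zeta\|_\infty$. We need only consider points with $x_1\le A$. Choose $t>0$ so that the square $x+[0,t]^2$ has $\nu$-measure $t^2(x_1+t/2)=2\kappa\ep^2$. Since $\nu(\{u>1\})\le\kappa\ep^2$, this square contains a point $x'$ with $u(x')\le1$.

From $t\le C\ep^{2/3}$ we get $L|x-x'|\le C$. From $t\le C\ep x_1^{-1/2}$ we get $x_1\ell(x,x')\le C$. Lemma \ref{potential} and \eqref{triangle} therefore yield
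\[
u(x)-u(x')\le\frac{x_1}{2\pi}\big(d(x')-d(x)\big)+CL|x-x'|+C\ln M\le C\ln M .
\]
So $u\le C\ln M$. This implies $M\le2+(C\ln M)^p$, and hence $M\le C$.
\end{proof}

Lemma \ref{sup} applies to $A$-thin rings, with $\Lambda=\infty$. Indeed, \eqref{log} gives $\cG\zeta\in L^{2p}_{\rm loc}$, so $\zeta\in L^2$, and then $u$ is continuous and $\zeta$ is bounded.

\subsection{The rescaled problem}
The limiting profile is described by the following lemma, proved in Appendix \ref{app}. We write $K_0w(y)=\frac1{2\pi}\int\ln\frac1{|y-y'|}\,w(y')\,dy'$.

\begin{lemma}\label{limit}
{\rm(a)} There is exactly one pair $(V,\gamma_0)\in C(\R^2)\times\R$ such that $V_+$ has compact support and
\[
V=K_0V_+^p-\gamma_0,\qquad\int V_+^p\,dy=1,\qquad\int y\,V_+^p\,dy=0 .
\]
{\rm(b)} Let $\rho=pV_+^{p-1}$. Suppose that $\phi\in C(\R^2)$ and $b,c\in\R$ satisfy
\[
\phi=K_0(\rho\phi)-by_1-c,\qquad\int\rho\phi\,dy=0,\qquad\int y\,\rho\phi\,dy=0 .
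\]
Then $\phi=0$ and $b=c=0$.
\end{lemma}

Let $\zeta$ be an $A$-thin ring. Translate it so that the measure $\zeta\,d\nu$ has its center of mass at a point $(r,0)$. Then $A^{-1}\le r\le A$. Define
\begin{equation}\label{scale}
\delta=\ep\,\kappa^{\frac{1-p}2}r^{-\frac{p+3}2},\qquad x=r(1+\delta y_1,\ \delta y_2),\qquad v(y)=\frac{u(x)}{\kappa r}.
\end{equation}
The number $\delta$ is chosen so that
\begin{equation}\label{w}
\zeta\,d\nu=\kappa\,w\,dy,\qquad w=(1+\delta y_1)v_+^p .
\end{equation}
The rescaled cores are bounded uniformly. We fix a closed disc $B$, centered at $0$ and independent of the ring, whose interior contains all of them as well as the support of $V_+$.

Put $q_\delta(y)=y_1+\frac\delta2y_1^2$, so that $x_1^2=r^2(1+2\delta q_\delta(y))$. For $y,y'\in B$ and small $\delta$, Taylor's formula gives
\[
h:=\sqrt{(1+\delta y_1)(1+\delta y_1')}=1+\frac\delta2q_\delta(y)+\frac\delta2q_\delta(y')+\delta^2g(\delta,y,y'),
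\]
with $g$ smooth up to $\delta=0$. Hence \eqref{local} becomes the exact identity
\begin{equation}\label{split}
\frac1rG(x,x')=K_\delta(y,y')+\frac{f(0)}{2\pi}+\frac1{2\pi}\Big(1+\frac\delta2q_\delta(y)+\frac\delta2q_\delta(y')\Big)\ln\frac1\delta,
\end{equation}
where
\[
2\pi K_\delta(y,y')=h\ln\frac h{|y-y'|}+h\,f\Big(\frac{\delta|y-y'|}h\Big)-f(0)+g\,\delta^2\ln\frac1\delta .
\]
At $\delta=0$ this is the kernel of $K_0$. Since $f$ and $\delta^2\ln\frac1\delta$ are $C^1$ up to $0$, we have $|\partial_\delta K_\delta|\le C(1+|\ln|y-y'||)$. The corresponding integral operators thus satisfy
\begin{equation}\label{Klip}
\|K_{\delta_1}-K_{\delta_2}\|_{C(B)\to C(B)}\le C|\delta_1-\delta_2|\qquad\text{for small }\delta_1,\delta_2\ge0 .
\end{equation}

Apart from $K_\delta$, the only term in \eqref{split} that depends on $y$ is a multiple of $q_\delta(y)$. It can therefore be combined with the speed term in \eqref{ring}. Since $\int w\,dy=1$, we obtain, for some constant $\gamma$,
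\begin{equation}\label{beta}
v=K_\delta w-\beta q_\delta-\gamma\quad\text{on }B,\qquad \frac\beta\delta=\frac{WLr}\kappa-\frac1{4\pi}\ln\frac1\delta .
\end{equation}
Thus $Z=(v,\beta,\gamma)$ is a zero of the map $\cF_\delta:C(B)\times\R^2\to C(B)\times\R^3$ given by
\[
\cF_\delta(v,\beta,\gamma)=\Big(v-K_\delta w+\beta q_\delta+\gamma,\ \int_Bw\,dy-1,\ \int_By\,w\,dy\Big),\qquad w=(1+\delta y_1)v_+^p .
\]
This map involves neither $\ep$ nor $r$. The point $Z_0=(V|_B,0,\gamma_0)$ is a zero of $\cF_0$.

\begin{lemma}\label{converge}
As $\ep\to0$, we have $\delta\to0$ and $Z\to Z_0$, uniformly over all $A$-thin rings.
\end{lemma}

\begin{proof}
Take any sequence of $A$-thin rings with $\ep\to0$. Clearly $\delta=O(\ep)$ and $\beta=O(\ep L)$. By Lemma \ref{sup}, $w$ is bounded. Since $v$ vanishes on the boundary of the core, $\gamma$ is bounded too.

The operator $K_0$ is compact on $C(B)$. By \eqref{Klip} and \eqref{beta}, a subsequence of $Z$ converges to a zero $(\bar v,0,\bar\gamma)$ of $\cF_0$ with $\bar v\le0$ on $\partial B$. Extend $\bar v$ to $\R^2$ as $K_0(1_B\bar v_+^p)-\bar\gamma$. Outside $B$ it is harmonic and tends to $-\infty$, so it is non-positive there. Lemma \ref{limit}(a) shows that the limit is $Z_0$.
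\end{proof}

\begin{proposition}\label{lipschitz}
There are $\delta_0>0$ and a ball $\mathcal U$ centered at $Z_0$ with the following property. If $\delta_i\in[0,\delta_0]$, $Z_i\in\mathcal U$ and $\cF_{\delta_i}(Z_i)=0$ for $i=1,2$, then
\[
\|Z_1-Z_2\|\le C|\delta_1-\delta_2| .
\]
\end{proposition}

\begin{proof}
The function $t_+^p$ is $C^1$. With \eqref{Klip}, this shows that the derivative $D\cF_\delta(Z)$ exists and is norm continuous in $(\delta,Z)$. The operator $\cT=D\cF_0(Z_0)$ is
\[
\cT(\phi,b,c)=\Big(\phi-K_0(\rho\phi)+by_1+c,\ \int_B\rho\phi\,dy,\ \int_By\,\rho\phi\,dy\Big).
\]
It is a compact perturbation of the Fredholm operator $(\phi,b,c)\mapsto(\phi,0,0)$, so its range is closed. It is injective by Lemma \ref{limit}(b), since an element of its kernel extends to $\R^2$ by its equation. Hence $\|\cT Z\|\ge2c_0\|Z\|$ for some $c_0>0$.

Choose $\delta_0$ and $\mathcal U$ so that $\|D\cF_\delta(Z)-\cT\|\le c_0$ on $[0,\delta_0]\times\mathcal U$. The mean value inequality and \eqref{Klip} give
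\[
c_0\|Z_1-Z_2\|\le\|\cF_{\delta_1}(Z_1)-\cF_{\delta_1}(Z_2)\|=\|\cF_{\delta_2}(Z_2)-\cF_{\delta_1}(Z_2)\|\le C|\delta_1-\delta_2|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmU}}
Take two $A$-thin rings with the same small $\ep$. Let $r_i$, $\delta_i$ and $Z_i=(v_i,\beta_i,\gamma_i)$ be their parameters, labeled so that $\delta_1\ge\delta_2$. By Lemma \ref{converge}, Proposition \ref{lipschitz} applies to any two of $(\delta_1,Z_1)$, $(\delta_2,Z_2)$ and $(0,Z_0)$. It gives
\[
|\beta_1-\beta_2|\le C(\delta_1-\delta_2),\qquad|\beta_2|\le C\delta_2 .
\]
Consequently
\[
\Big|\frac{\beta_1}{\delta_1}-\frac{\beta_2}{\delta_2}\Big|\le\frac{|\beta_1-\beta_2|}{\delta_1}+\frac{|\beta_2|}{\delta_2}\,\frac{\delta_1-\delta_2}{\delta_1}\le C\Big(1-\frac{\delta_2}{\delta_1}\Big)\le C\ln\frac{\delta_1}{\delta_2}.
\]
The formulas \eqref{beta} for $\beta$ and \eqref{scale} for $\delta$ now yield
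\[
\frac{WL}\kappa|r_1-r_2|\le C\ln\frac{\delta_1}{\delta_2}=C\,\frac{p+3}2\ln\frac{r_2}{r_1}\le C'|r_1-r_2| .
\]
Since $L\to\infty$ as $\ep\to0$, this forces $r_1=r_2$ for small $\ep$. Then $\delta_1=\delta_2$, and Proposition \ref{lipschitz} gives $v_1=v_2$ on $B$. By \eqref{w}, the two centered rings coincide. \qed

\section{Orbital stability of thin rings}\label{sec4}

\subsection{From uniqueness to stability}
Let $s=1+\frac1p$ and $r_*=\frac\kappa{4\pi W}$. We maximize
\[
J_\ep(\zeta)=\cE_{WL}(\zeta)-\frac{\ep^{2/p}}s\|\zeta\|_s^s\qquad\text{over}\qquad\mathcal A_\ep=\{\zeta\mid0\le\zeta\le\ep^{-3},\ \|\zeta\|_1\le\kappa\}.
\]
If $\nu(Q)=\kappa\ep^3$, then $\mathcal A_\ep=\cK(\ep^{-3}1_Q)$. One inclusion is \eqref{norms}. The other follows from $(\zeta-\alpha)_+\le(1-\alpha\ep^3)_+\zeta$ for $\zeta\in\mathcal A_\ep$. So maximizers exist by Proposition \ref{compact}. The following result is proved in the next subsection.

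\begin{proposition}\label{max}
There is $A_0=A_0(\kappa,W,p)$ such that, for small $\ep$, every maximizer of $J_\ep$ over $\mathcal A_\ep$ is an $A_0$-thin ring. On its core, $x_1=r_*+O(L^{-1/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmS}]
We may assume $A\ge A_0$. By Proposition \ref{max} and Theorem \ref{thmU}, the maximizers of $J_\ep$ over $\mathcal A_\ep$ are exactly the translates of $\zeta_\ep$. Let $\zeta\in\cK(\zeta_\ep)$. By \eqref{norms} we have $\zeta\in\mathcal A_\ep$ and $\|\zeta\|_s\le\|\zeta_\ep\|_s$. Therefore
\[
\cE_{WL}(\zeta)-\cE_{WL}(\zeta_\ep)\le J_\ep(\zeta)-J_\ep(\zeta_\ep)\le0,
\]
and the last inequality is strict unless $\zeta$ is a translate of $\zeta_\ep$. So these translates are the maximizers of $\cE_{WL}$ over $\cK(\zeta_\ep)$. They lie in $\mathcal R(\zeta_\ep)$, and Theorem \ref{thmG} applies.
\end{proof}

\subsection{Concentration of maximizers and proof of Proposition \ref{max}}
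The argument is a version of the vorticity method of \cite{FT,Tur,CWWZ}, shortened by the use of \eqref{triangle}. Let $\zeta$ be a maximizer and $\psi=\cG\zeta$, and let $m$ and $d$ be as in Section \ref{sec3}.

\smallskip
\emph{Step 1. The equation.} Lemma \ref{potential} with $M=1/\ep$ gives
\begin{equation}\label{crude}
\psi\le Cx_1(L+|\ln x_1|).
\end{equation}
The first variation of $J_\ep$ is $\Gamma=\psi-\frac{WL}2x_1^2-(\ep^2\zeta)^{1/p}$, which is therefore bounded above. Let $\mu\geq0$ be the essential supremum of $\Gamma_+$ on $\{\zeta<\ep^{-3}\}$.

Removing or moving a little mass cannot increase $J_\ep$, so $\Gamma\ge\mu$ a.e.\ on $\{\zeta>0\}$. If $m<\kappa$ we may also add mass, and then $\mu=0$. After a change on a null set, these conditions say that
\[
\ep^2\zeta=\min\{u_+^p,\ep^{-1}\},\qquad u=\psi-\frac{WL}2x_1^2-\mu,\qquad\mu\ge0,\qquad\mu(\kappa-m)=0 .
\]
On $\Omega=\{\zeta>0\}$ we have $\frac{WL}2x_1^2<\psi$, so $x_1\le C$ there by \eqref{crude}. Lemma \ref{sup} gives $u\le C$. Hence $\ep^2\zeta=u_+^p\le C$ for small $\ep$, and Lemma \ref{potential} improves to
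\begin{equation}\label{sharp}
\psi(x)=\frac{x_1}{2\pi}\big(mL-d(x)\big)+O(1)\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2. A point of concentration.} Let $\zeta^\sharp$ have mass $\kappa$ and be constant on the disc with center $(r_*,0)$ and radius $\ep$, and zero elsewhere. Note that $\frac\kappa{2\pi}=2Wr_*$. By Lemma \ref{potential}, $\cG\zeta^\sharp=2Wr_*^2L+O(1)$ on this disc. Hence
\[
\int_\Pi(\psi-WLx_1^2)\zeta\,d\nu\ge2J_\ep(\zeta)\ge2J_\ep(\zeta^\sharp)\ge\kappa(Wr_*^2L-C)>0 .
\]
Since $m\le\kappa$, there is a point $x^*\in\Omega$, with first coordinate $a$, such that
\begin{equation}\label{star}
\psi(x^*)\ge WL(a^2+r_*^2)-C .
\end{equation}
Comparing this with \eqref{sharp}, we get
\[
WL(a-r_*)^2+\frac a{2\pi}d(x^*)\le C .
\]
Thus $a=r_*+O(L^{-1/2})$ and $d(x^*)\le C$. Moreover, \eqref{star} and $u(x^*)\le C$ give $\mu\ge Wr_*^2L-C>0$. So $m=\kappa$, and $\zeta$ solves \eqref{ring}.

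\smallskip
\emph{Step 3. The diameter.} Let $x\in\Omega$ and $\ell=\ell(x,x^*)$. By \eqref{triangle}, $d(x)\ge\kappa\ell-C$. So \eqref{sharp} yields
\begin{equation}\label{two}
\psi(x)\le\frac{\kappa x_1}{2\pi}(L-\ell)+C,\qquad\psi(x^*)\ge\frac{\kappa a}{2\pi}L-C .
\end{equation}
Since $\psi(x)>\mu$ and $x_1\le C$, the first inequality gives $L-\ell\ge cL$ for some $c>0$. By the definition of $\ell$, this implies $|x-x^*|\le\ep^c$. In particular $L|x_1-a|\le C$ and $x_1\ge r_*/2$. Subtracting the inequalities in \eqref{two}, we now find
\[
-C\le u(x)-u(x^*)\le-\frac{\kappa r_*}{4\pi}\,\ell+C .
\]
Hence $\ell\le C$, that is, $|x-x^*|\le C\ep$. \qed

\appendix

\section{The limiting problem}\label{app}

Lemma \ref{limit} is essentially known, and we prove it to keep the paper self-contained. The isoperimetric argument in (a) is due to P.-L. Lions \cite{Lions}. Part (b) is a form of the non-degeneracy result in \cite{FW}.

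\begin{proof}[Proof of Lemma \ref{limit}{\rm(a)}]
Let $V$ be a solution and $w=V_+^p$. Then $V\in C^1$, so $w\in C^1$, so $V\in C^2$ and $-\Delta V=w$. Integration by parts and symmetrization in $y,y'$ give
\begin{equation}\label{virial}
\frac2{p+1}\int V_+^{p+1}dy=-\int w\,y\cdot\nabla V\,dy=\frac1{2\pi}\iint\frac{y\cdot(y-y')}{|y-y'|^2}w(y)w(y')\,dy\,dy'=\frac1{4\pi}.
\end{equation}
Put $n(t)=\int_{\{V>t\}}w\,dy$. By Sard's theorem, almost every $t\in(0,\max V)$ is a regular value. For such $t$,
\[
n(t)=\int_{\{V=t\}}|\nabla V|,\qquad-n'(t)=t^p\int_{\{V=t\}}\frac1{|\nabla V|}.
\]
The Cauchy--Schwarz and isoperimetric inequalities give
\[
-n(t)n'(t)\ge t^p\,\big(\operatorname{length}\{V=t\}\big)^2\ge4\pi t^p\,|\{V>t\}| .
\]
The function $n$ is non-increasing and $n(0)=1$. Integrating in $t$, we get $\frac12\ge\frac{4\pi}{p+1}\int V_+^{p+1}dy$. By \eqref{virial} this is an equality. So $\{V>t\}$ is a disc for almost every $t\in(0,\max V)$, and the increasing union $\{V>0\}$ is a disc as well.

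By \cite[Theorem 1]{GNN}, a positive solution of $-\Delta V=V^p$ in a disc, of class $C^2$ up to the boundary and vanishing there, is radial about the center. The center is $0$ because $\int yw\,dy=0$. Thus $w$ and $V=K_0w-\gamma_0$ are radial.

For $a>0$, let $V_a$ be the unique radial solution of $-\Delta V=V_+^p$ with $V(0)=a$. With $s=|y|$, the function $sV_a'(s)$ is negative and non-increasing for $s>0$. So $V_a\to-\infty$ and $(V_a)_+$ has compact support. Also $V_a-K_0(V_a)_+^p$ is radial and harmonic, hence constant. Finally $V_a(y)=aV_1(a^{(p-1)/2}y)$, so $\int(V_a)_+^p\,dy=a\int(V_1)_+^p\,dy$. This equals $1$ for exactly one $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}{\rm(b)}]
Differentiating the equation for $V$ gives $\partial_1V=K_0(\rho\,\partial_1V)$. Multiply the equation for $\phi$ by $\rho\,\partial_1V=\partial_1(V_+^p)$ and integrate. The two terms containing $\phi$ cancel by the symmetry of $K_0$, and what remains is $b=0$.

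The angular mean of $\phi$ is a regular radial solution of $-\Delta\phi=\rho\phi$. It is therefore a multiple of $V+\frac{p-1}2sV'$, which is unbounded. But $\phi$ is bounded because $\int\rho\phi\,dy=0$. So the mean vanishes.

For $k\ge1$, let $\phi_k(s)$ be the coefficient of $\cos k\theta$, or of $\sin k\theta$, in the Fourier series of $\phi$. Put $\lambda(s,t)=\min\{s/t,t/s\}$ and $d\sigma(t)=\rho(t)\,t\,dt$. The Fourier expansion of the logarithmic kernel, applied to $\phi$ and to $\partial_1V=V'\cos\theta$, gives
\begin{equation}\label{modes}
\phi_k(s)=\frac1{2k}\int_0^\infty\lambda^k\phi_k(t)\,d\sigma(t),\qquad|V'(s)|=\frac12\int_0^\infty\lambda\,|V'(t)|\,d\sigma(t).
\end{equation}
Here we used that $V'<0$ on $(0,\infty)$. Since $0<\lambda\le1$, it follows that
\[
\int|\phi_k||V'|\,d\sigma\le\frac1{2k}\iint\lambda\,|\phi_k(t)|\,|V'(s)|\,d\sigma(t)\,d\sigma(s)=\frac1k\int|\phi_k||V'|\,d\sigma .
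\]
For $k\ge2$ this gives $\rho\phi_k=0$. For $k=1$ the inequality is an equality, so $\rho\phi_1$ does not change sign. The condition $\int y\,\rho\phi\,dy=0$ says that $\int t\,\phi_1\,d\sigma=0$, so $\rho\phi_1=0$ too. By \eqref{modes}, every $\phi_k$ vanishes. Hence $\phi=0$, and then $c=0$.
\end{proof}

\end{document}
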